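\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}

\begin{document}
\title[Sharp bounds for harmonic projections]{Sharp bounds for harmonic projections to arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed convex set in a Hadamard manifold with curvature in $[-b^2,-1]$ has a canonical harmonic projection, at distance at most $\frac12\log b+27$ from the nearest-point retraction. In each dimension $n\geq3$ this is optimal up to the additive constant. Without a lower curvature bound, we characterize the manifolds in which all nearest-point retractions are uniformly close to harmonic maps. This holds for all surfaces, and can fail in every higher dimension. We also show that any quasi-isometric embedding of a Hadamard manifold into a pinched one has a harmonic coarse left inverse. For the hyperbolic plane this was conjectured by To\v{s}i\'c.
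\end{abstract}
\maketitle

\section{Introduction}
Motivated by a question of Yau on holomorphic maps from negatively curved K\"ahler manifolds to the disk, To\v{s}i\'c \cite{T1} studied the following problem. Let $M$ be an $n$-dimensional Hadamard manifold which is pinched, meaning that its sectional curvatures lie between two negative constants. Let $r_K:M\to K$ be the nearest-point retraction to a closed convex set $K$. Is $r_K$ at a bounded distance from a harmonic map?

He obtained a positive answer when $K$ is the convex hull of a small set $S\subseteq\partial_\infty M$. The invariant upper Minkowski dimension of $S$ has to be less than $n-1$ if $M=\Hyp^n$, and less than $\frac{n-1}{2}$ if $M$ is only assumed to have a cobounded isometry group \cite[Theorems 1.4 and 1.5]{T1}. In \cite[Theorem 1.4]{T2} he treated sets $K$ that are large, in the sense that they contain a cap of definite angle in every large sphere centered in $K$. The existence theorems for quasi-isometric embeddings \cite{Mar,BH,SW,GZ} and the stability criterion of Riestenberg and Smillie \cite{RS} do not answer the question, because $r_K$ is almost constant on large balls far from $K$.

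We remove all assumptions on $K$ and on the isometry group, single out a canonical harmonic map, and determine how far it can be from $r_K$. We rescale the metric so that the upper curvature bound is $-1$. Convex sets are always non-empty.

\begin{thm}\label{thm:main}
Let $M$ be a Hadamard manifold with sectional curvatures in $[-b^2,-1]$, and let $K\subseteq M$ be closed and convex. There is a unique harmonic map $h_K:M\to M$ such that $\dist(h_K(x),r_K(x))$ is bounded and tends to zero as $\dist(x,K)\to\infty$. It takes values in $K$, and
\[
\sup_M\dist(h_K,r_K)\leq\tfrac12\log b+27.
\]
\end{thm}

We call $h_K$ the harmonic projection to $K$. It is the limit of the solutions to the Dirichlet problem with boundary values $r_K$ on large balls. By uniqueness, it commutes with the isometries that preserve $K$. The bound does not involve the dimension, and its dependence on $b$ is exact.

\begin{thm}\label{thm:sharp}
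Let $n\geq3$.
\begin{enumerate}
\item For each $b>1$ there are a Hadamard $n$-manifold $M$ with sectional curvatures in $[-b^2,-1]$ and a geodesic segment $K\subset M$ such that
\[
\sup_M\dist(h_K,r_K)\geq\tfrac12\log b-20.
\]
Moreover, $\sup_M\dist(h,r_K)\geq\frac14\log b-10$ for every harmonic map $h:M\to M$.
\item There are a Hadamard $n$-manifold $M$ with sectional curvatures at most $-1$ and a geodesic ray $K\subset M$ such that no harmonic map is at a bounded distance from $r_K$.
\end{enumerate}
\end{thm}

So the lower curvature bound cannot simply be omitted. We identify the condition that replaces it. Set
\[
D(M)=\sup_K\ \inf_h\ \sup_M\dist(h,r_K),
\]
where $K$ ranges over closed convex sets and $h$ over harmonic maps $M\to M$. Define $D_0(M)$ in the same way, using only geodesic segments $K$. In Definition \ref{dfn:escape} we introduce the escape radius $L(M)\in[3,\infty]$. Informally, it says how far along the axis of a cone Brownian motion must start in order to stay in the cone with probability $\frac12$.

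\begin{thm}\label{thm:criterion}
Let $M$ be a Hadamard manifold with sectional curvatures at most $-1$. Then
\[
\tfrac14(L(M)-3)\leq D_0(M)\leq D(M)\leq L(M)+14.
\]
These quantities are finite if $M$ embeds quasi-isometrically in some pinched Hadamard manifold. If $\dim M=2$, then $D(M)\leq17$ with no further assumption.
\end{thm}

In particular, for $n\geq 3$ the supremum of $D(M)$ over $n$-manifolds with curvatures in $[-b^2,-1]$ lies between $\frac14\log b-10$ and $\frac12\log b+27$. For this quantity, in which $h$ need not be asymptotic to $r_K$, we do not determine the coefficient of $\log b$.

Finally, To\v{s}i\'c conjectured that every quasi-isometric embedding of $\Hyp^2$ into a pinched Hadamard manifold $M$ has a harmonic coarse left inverse, and proved this for $M=\Hyp^n$ \cite[Conjecture 1.2 and Theorem 1.3]{T1}. We prove the conjecture with $\Hyp^2$ replaced by any Hadamard manifold, not necessarily pinched.

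\begin{thm}\label{thm:inverse}
Let $M$ be a pinched Hadamard manifold, $Y$ a Hadamard manifold, and $\iota:Y\to M$ a quasi-isometric embedding. There is a surjective harmonic map $h:M\to Y$ with
\[
\sup_{z\in Y}\dist(z,h(\iota(z)))<\infty.
\]
\end{thm}

\subsection{Outline}
As in \cite{BH,T1}, we consider the harmonic map $h$ on a ball that agrees with $r_K$ on the boundary, and bound $\dist(h,r_K)$ independently of the ball. In \cite{T1} this is done by integrating the tension field of a smoothing of $r_K$ against the Green's function, which is why $K$ has to be small. We do not estimate any tension field. The argument has three steps.
\begin{enumerate}
\item In \S\ref{sec:barriers} we construct superharmonic functions that decay away from a star-shaped set. We apply the log-sum-exp approximation of a minimum, familiar from optimization, to the distance functions from a net in the set. In pinched curvature, barriers at infinity are classical \cite{AS}. What matters here is that ours begin to decay at distance $\frac12\log b+O(1)$, and only require a packing bound.
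\item The identity of $M$ is harmonic, so $\dist(x,h(x))$ is subharmonic. Hence it suffices to control $h$ at points far from $K$.
\item At such a point $x$, the retraction is almost constant on a cone around $x$. A second maximum principle, using the barrier for the complement of this cone, closes the estimate. Steps (2) and (3) are carried out in \S\ref{sec:estimate}.
\end{enumerate}
The theorems are proved in \S\ref{sec:proofs}. The examples in Theorem \ref{thm:sharp} are warped products in which Brownian motion drifts sideways, a mechanism due to Ancona \cite{An} and Borb\'ely \cite{Bo}. In Theorem \ref{thm:inverse} there is no identity map to compare with. We replace step (2) by a version of the interior estimate of Benoist and Hulin \cite{BH}, see also \cite{SW,T2}.

\section{Preliminaries and notation}
A Hadamard manifold is a complete simply connected Riemannian manifold of non-positive sectional curvature. Throughout, $M$ is a Hadamard manifold of dimension $n\geq2$ with sectional curvatures at most $-1$. When we say that $M$ is pinched, the lower bound is $-b^2$.

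We write $d_S=\dist(\cdot,S)$ for a set or a point $S$, $B(x,R)$ for an open ball, and $[x,y]$ for a geodesic segment. For $m\neq x$ and $0<\theta<\frac\pi2$, let
\[
\Cone_\theta(m,x)=\{y\in M\setminus\{m\}:\angle_m(x,y)<\theta\}.
\]
Subharmonic and superharmonic functions are assumed continuous. By Laplacian comparison, $\Delta d_m\geq n-1$ away from $m$. If $M$ is pinched, then also $\Delta d_m\leq(n-1)b\coth(bd_m)$.

\subsection{Comparison geometry}
\begin{lm}\label{lm:comp}
Let $K\subseteq M$ be closed and convex, and write $r=r_K$.
\begin{enumerate}
\item For $y\in M$ and $q\in K$, we have
\[\dist(r(y),q)\leq\dist(y,q)-d_K(y)+\log4.\]
\item If $m\in K$, $r(y)\neq m$ and $\angle_m(y,r(y))\geq\frac\pi2-\theta$, then $\dist(m,r(y))\leq\tan\theta$. In particular, if $x\notin K$ and $m=r(x)$, then $\dist(m,r)\leq\tan\theta$ on the closure of $\Cone_\theta(m,x)$.
\item Away from $[p,q]$, we have $|\nabla d_p-\nabla d_q|\leq2\sech d_{[p,q]}$.
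\item If $y\notin\Cone_\theta(m,x)$, then $\dist(x,y)\geq\dist(x,m)+\log\sin\theta$.
\end{enumerate}
\end{lm}
\begin{proof}
We use that $M$ is $\mathrm{CAT}(-1)$, and that $\angle_{r(y)}(y,q)\geq\frac\pi2$ for $q\in K$ whenever this angle is defined \cite[II.1 and II.2.4]{BrH}. These facts give $\cosh\dist(y,q)\geq\cosh d_K(y)\cosh\dist(r(y),q)$, which implies (1).

In (2), the comparison triangle of $m,r(y),y$ in $\Hyp^2$ has angles at least $\frac\pi2-\theta$ and $\frac\pi2$ at the ends of a side of length $c=\dist(m,r(y))$. The formula for the angle of parallelism gives $\cosh c\leq1/\cos\theta$, so $c\leq\sinh c\leq\tan\theta$. The second assertion follows from $\angle_m(x,r(y))\geq\frac\pi2$ and the triangle inequality for angles.

In $\Hyp^2$, a segment at distance at least $t>0$ from a point lies in a half-plane at distance $t$, so it subtends an angle $\alpha$ with $\sin\frac\alpha2\leq\sech t$. By comparison the same bound holds in $M$, which is (3).

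Finally, in (4) comparison gives $\sinh\dist(x,y)\geq\sin\theta\sinh\dist(x,m)$, and $s\sinh t\geq\sinh(t+\log s)$ for $0<s\leq1$.
\end{proof}

The Gromov product is $(p|q)_y=\frac12(\dist(y,p)+\dist(y,q)-\dist(p,q))$. In $M$ we have
\begin{gather}
(p|q)_y\geq\dist(y,[p,q])-\log4,\label{eq:gp}\\
(p|q)_y\geq\min\{(p|m)_y,(m|q)_y\}-\log2.\label{eq:four}
\end{gather}
The first inequality follows from Lemma \ref{lm:comp}(1), applied to both ends of $K=[p,q]$. The second holds in every $\mathrm{CAT}(-1)$ space \cite{NS}.

\subsection{Harmonic maps}
We use the following classical facts about harmonic maps from open subsets of $M$ to a Hadamard manifold $Y$.
\begin{itemize}
\item[(H1)] Harmonic maps pull back convex functions to subharmonic functions. The distance between two harmonic maps is subharmonic \cite{SY}.
\item[(H2)] If $\Omega\subset M$ is a ball, every continuous map $\partial\Omega\to Y$ has a unique continuous extension to $\overline\Omega$ that is harmonic in $\Omega$. For smooth data see \cite{Ha}. Continuous data follow by uniform approximation, using (H1) and (H3).
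\item[(H3)] If the sectional curvatures on $B(x,1)$ are at least $-b^2$ and $h$ is harmonic there, then $\|\nabla_xh\|\leq C(n,b)\diam h(B(x,1))$ \cite{Ch}. With elliptic regularity, this shows that a locally uniformly bounded sequence of harmonic maps has a subsequence converging locally uniformly to a harmonic map.
\end{itemize}
We also need a quantitative strong maximum principle.

\begin{lm}\label{lm:hopf}
Let $M$ be pinched, $R\geq1$ and $0<\eta\leq1$. There is $c>0$ with the following property. If $u\leq1$ is subharmonic on $B(x,2R+2)$, and $u\leq1-\eta$ on a ball $B(y,\eta)$ with $\dist(x,y)\leq R$, then $u(x)\leq1-c$.

Consequently, if $u_j\leq1$ are subharmonic on $B(x_j,2R+2)$, uniformly Lipschitz on $B(x_j,R+1)$, and $u_j(x_j)\to1$, then $\inf_{B(x_j,R)}u_j\to1$.
\end{lm}
\begin{proof}
For $\kappa=(n-1)b\coth(b\eta)$, the function $e^{-\kappa d_y}$ is subharmonic on $\{d_y>\eta\}$. The maximum principle on $\{\eta<d_y<R+1\}$ gives
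\[
1-u\geq\eta\left(e^{-\kappa d_y}-e^{-\kappa(R+1)}\right),
\]
and this also holds on $\{d_y\leq\eta\}$. Evaluate at $x$.
\end{proof}

\subsection{Barriers and the escape radius}
\begin{dfn}\label{dfn:escape}
A \emph{barrier} for a closed set $S\subseteq M$ is a superharmonic function $w:M\to[0,\infty)$ with $w\geq1$ on $S$. A number $L\geq3$ is an \emph{escape length} if, whenever $\dist(m,x)\geq L$, the set $M\setminus\Cone_{\pi/4}(m,x)$ has a barrier $w$ with $w(x)\leq\frac12$. The \emph{escape radius} $L(M)$ is the infimum of the escape lengths, and is $\infty$ if there are none.
\end{dfn}

If $|\nabla d|=1$, $d>0$ and $\Delta d\geq\tanh d$, then $\Delta\sech d\leq-\sech^3d$. It follows that the smooth function $\sech d_m$ is superharmonic for each $m\in M$. The same is true of $\sech d_\gamma$ when $n=2$ and $\gamma$ is a complete geodesic, since $\Delta d_\gamma\geq\tanh d_\gamma$ away from $\gamma$ by comparison.

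\begin{lm}\label{lm:surface}
If $n=2$, then $3$ is an escape length.
\end{lm}
\begin{proof}
Let $\dist(m,x)\geq3$. The boundary of $\Cone_{\pi/4}(m,x)$ lies in two complete geodesics $\gamma_1,\gamma_2$ disjoint from the cone. Set $w=\min\{1,\sech d_{\gamma_1}+\sech d_{\gamma_2}\}$ on the cone, and $w=1$ elsewhere. This is a barrier for the complement, and $w(x)\leq4\sqrt2e^{-3}<\frac12$ by Lemma \ref{lm:comp}(4).
\end{proof}

\section{Constructing barriers from a packing bound}\label{sec:barriers}
In this section we bound the escape radius in all dimensions. We only use the following form of the bounded growth condition of \cite{BS}. A set is $s$-separated if distinct points in it are at distance at least $s$.

\begin{dfn}
Let $s,\beta\geq1$. We say that $M$ has \emph{$(s,\beta)$-bounded growth} if, for all $R\geq1$, each $s$-separated subset of a closed ball of radius $R$ has at most $e^{(n-1)\beta R}$ points.
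\end{dfn}

\begin{lm}\label{lm:growth}
If $M$ is pinched, then it has $(1,3b)$-bounded growth.
\end{lm}
\begin{proof}
Let $\sigma$ be the area of the unit sphere in $\R^n$. By volume comparison, a ball of radius $\frac12$ has volume at least $\sigma2^{-n}/n$. Since $b^{-1}\sinh bt\leq\frac12e^{bt}$, a ball of radius $R+\frac12$ has volume at most $\sigma2^{1-n}e^{(n-1)b(R+1/2)}/(n-1)$. The ratio is at most $4e^{(n-1)b(R+1/2)}\leq e^{3(n-1)bR}$.
\end{proof}

A set $S$ is star-shaped about $m\in S$ if $[m,p]\subseteq S$ for all $p\in S$.

\begin{prop}\label{prop:barrier}
Suppose that $M$ has $(s,\beta)$-bounded growth, and let
\[
\ell=\tfrac12\log\beta+s+9.
\]
Every closed star-shaped set $S$ has a barrier $w$ with $w\leq e^{(\ell-d_S)/2}$.
\end{prop}
\begin{proof}
Let $S$ be star-shaped about $m$, and let $P$ be a maximal $s$-separated subset of $S$. Put $v=(n-1)\beta$ and
\[
F=-\frac1{2v}\log\sum_{p\in P}e^{-2vd_p}.
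\]

\begin{claim}\label{claim:close}
The sum converges, and $d_S-1-\log64\leq F\leq d_S+s$.
\end{claim}
\begin{proof}
Fix $y\in M$ and a point $p_0\in S$ nearest to $y$. Some point of $P$ is within distance $s$ of $p_0$, which gives the upper bound. For $p\in S$, the segments $[m,p]$ and $[m,p_0]$ lie in $S$. Thus $(p|p_0)_y\geq d_S(y)-\log8$ by \eqref{eq:gp} and \eqref{eq:four}. Equivalently,
\[
d_p(y)\geq d_S(y)+\dist(p,p_0)-\log64.
\]
The lower bound follows, because $v\geq1$ and hence
\[
\sum_{p\in P}e^{-2v\dist(p,p_0)}\leq\sum_{j=1}^\infty e^{vj}e^{-2v(j-1)}\leq e^{2v}.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:super}
Let $\ell_0=\frac12\log(64\beta)$. Then $e^{-F/2}$ is superharmonic on $\{d_S>\ell_0\}$.
\end{claim}
\begin{proof}
For a finite non-empty set $Q\subseteq P$, define $F_Q$ like $F$, summing only over $Q$. The weights $\mu_p=e^{2v(F_Q-d_p)}$, $p\in Q$, add up to $1$. Outside $S$ we have $\nabla F_Q=\sum\mu_p\nabla d_p$ and
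\[
\Delta F_Q=\sum\mu_p\Delta d_p-2v\sum\mu_p|\nabla d_p-\nabla F_Q|^2.
\]
The last sum is a variance, so it can only increase if we replace the mean $\nabla F_Q$ by $\nabla d_m$. Since $[m,p]\subseteq S$, Lemma \ref{lm:comp}(3) gives $|\nabla d_p-\nabla d_m|\leq4e^{-d_S}$. On $\{d_S>\ell_0\}$ we obtain
\[
\Delta F_Q\geq(n-1)\left(1-32\beta e^{-2d_S}\right)\geq\tfrac12.
\]
As $|\nabla F_Q|\leq1$, on this set
\[
\Delta e^{-F_Q/2}=\tfrac12e^{-F_Q/2}\left(\tfrac12|\nabla F_Q|^2-\Delta F_Q\right)\leq0.
\]
The functions $F_Q$ are $1$-Lipschitz on $M$ and decrease to $F$ as $Q$ increases to $P$. The convergence is therefore locally uniform, and the claim follows.
\end{proof}

Now set $w=\min\{1,e^{(\ell_0+s+1-F)/2}\}$. By Claim \ref{claim:close}, $w=1$ on $\{d_S\leq\ell_0+1\}$. By Claim \ref{claim:super}, it is then superharmonic on all of $M$. The required bound follows from Claim \ref{claim:close}, since $\ell_0+s+2+\log64\leq\ell$.
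\end{proof}

\begin{cor}\label{cor:cone}
Under the same assumption, $M\setminus\Cone_\theta(m,x)$ has a barrier $w$ with
\[
w(x)\leq(\sin\theta)^{-1/2}e^{(\ell-\dist(m,x))/2},
\]
and $\ell+2$ is an escape length. If $M$ is pinched, then $\frac12\log b+13$ is an escape length.
\end{cor}
\begin{proof}
The complement of the cone is star-shaped about $m$. Apply Proposition \ref{prop:barrier} and Lemma \ref{lm:comp}(4), and note that $2^{1/4}e^{-1}<\frac12$. In the pinched case, Lemma \ref{lm:growth} allows $\ell=\frac12\log(3b)+10$.
\end{proof}

\section{A uniform estimate for the Dirichlet problem}\label{sec:estimate}
In this section we use neither a lower curvature bound nor a growth condition.

\begin{prop}\label{prop:estimate}
Let $L$ be an escape length for $M$, let $K\subseteq M$ be closed and convex, and write $r=r_K$. Let $\Omega$ be a ball, and let $h:\overline\Omega\to M$ be the harmonic extension of $r|_{\partial\Omega}$. Then $h(\overline\Omega)\subseteq K$, and
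\begin{equation}\label{eq:estimate}
\dist(h,r)\leq\max\{L-d_K,0\}+14.
\end{equation}
Moreover, if $x\in\Omega\setminus K$ and $w$ is a barrier for $M\setminus\Cone_\theta(r(x),x)$, then
\begin{equation}\label{eq:decay}
\dist(h(x),r(x))\leq\tan\theta+(L+14)w(x).
\end{equation}
\end{prop}
\begin{proof}
The subharmonic function $d_K\circ h$ vanishes on $\partial\Omega$, so $h$ takes values in $K$. Put
\[
U(y)=\dist(y,h(y)),\qquad E=\max_{\overline\Omega}\left(U-\max\{d_K,L\}\right).
\]
By Lemma \ref{lm:comp}(1),
\begin{equation}\label{eq:U}
\dist(h,r)\leq U-d_K+2\leq\max\{L-d_K,0\}+E+2.
\end{equation}
So \eqref{eq:estimate} will follow from $E\leq12$. We may assume that $E>0$.

The function $U-\max\{d_K,L\}$ is non-positive on $\partial\Omega$. It is subharmonic on $\Omega\cap\{d_K<L\}$, by (H1) applied to $h$ and the identity. Hence it attains the value $E$ at a point $x\in\Omega$ with $\rho=d_K(x)\geq L$. Let $m=r(x)$ and
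\[
V=\Omega\cap\Cone_{\pi/4}(m,x)\cap\{d_m>\rho-3\}.
\]
On $\overline V$ we have $\dist(m,r)\leq1$ by Lemma \ref{lm:comp}(2), and therefore $d_K\geq d_m-1\geq L-4$. Using \eqref{eq:U}, we get
\[
\dist(m,h)\leq E+7\ \text{ on }\overline V,\qquad \dist(m,h)\leq1\ \text{ on }\overline V\cap\partial\Omega.
\]
Choose a barrier $w_0$ for $M\setminus\Cone_{\pi/4}(m,x)$ with $w_0(x)\leq\frac12$. The function
\[
W=w_0+\cosh(\rho-3)\sech d_m
\]
is positive and superharmonic, and $W\geq1$ on $\partial V\setminus\partial\Omega$. Also $W(x)\leq\frac12+2e^{-3}<\frac35$. Since $\dist(m,h)$ is subharmonic, the maximum principle gives $\dist(m,h)\leq1+(E+6)W$ on $V$. At $x$, the triangle inequality now yields
\[
E=U(x)-\rho\leq\dist(m,h(x))\leq1+\tfrac35(E+6).
\]
Thus $E\leq\frac{23}2$, which proves \eqref{eq:estimate}.

For \eqref{eq:decay}, let $x\in\Omega\setminus K$ be arbitrary and $m=r(x)$. By Lemma \ref{lm:comp}(2) and \eqref{eq:estimate}, we have $\dist(m,h)\leq\tan\theta+(L+14)w$ on the boundary of $\Omega\cap\Cone_\theta(m,x)$. By the maximum principle, the same holds at $x$.
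\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}
By Corollary \ref{cor:cone}, we can apply Proposition \ref{prop:estimate} with $L=\frac12\log b+13$ to a sequence of balls exhausting $M$. By (H3), a subsequence of the harmonic extensions converges to a harmonic map $h_K:M\to K$ with $\dist(h_K,r_K)\leq\frac12\log b+27$. If $d_K(x)\geq2$, choose $\theta$ with $\sin\theta=e^{-d_K(x)/3}$. Then \eqref{eq:decay} and Corollary \ref{cor:cone} give
\[
\dist(h_K(x),r_K(x))\leq\left(2+(L+14)e^{\ell/2}\right)e^{-d_K(x)/3}.
\]
This proves existence. For uniqueness we use the following.

\begin{claim}\label{claim:id}
Let $h:M\to M$ be harmonic and $U(y)=\dist(y,h(y))$. If $U\leq A$ on $B(x,R)$, then $\tanh U(x)\leq nbA/\log\cosh R$.
\end{claim}
\begin{proof}
Suppose that $U(y)>0$. By the second variation formula, the Hessian of $\dist:M\times M\to\R$ at $(y,h(y))$ in a direction $(X,X')$ is the index form of a normal Jacobi field $J$ along $[y,h(y)]$, with $J(0)$ equal to the normal component $X^\perp$ of $X$. It is therefore at least
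\[
\int_0^{U(y)}\left(|J'|^2+|J|^2\right)dt\geq|X^\perp|^2\tanh U(y).
\]
Here we minimized the integral over all fields with initial value $X^\perp$. Since $(\mathrm{id},h)$ is harmonic, taking the trace gives $\Delta U\geq(n-1)\tanh U$ on $\{U>0\}$.

The smooth function $\chi=\log\cosh d_x$ satisfies $\Delta\chi\leq nb$. Let $\varepsilon=A/\log\cosh R$. If $U(x)>0$, then $U-\varepsilon\chi$ attains its maximum over $\overline B(x,R)$ at an interior point $y$, and $U(y)\geq U(x)$. Hence $\tanh U(x)\leq\Delta U(y)\leq nb\varepsilon$.
\end{proof}

Let $h_1,h_2$ be harmonic maps whose distances to $r_K$ are bounded and tend to zero as $d_K\to\infty$. They are Lipschitz by (H3). Thus $\phi=\dist(h_1,h_2)$ is bounded, Lipschitz and subharmonic. Suppose that $\sigma=\sup\phi>0$. The function $d_K$ is bounded on $\{\phi>\sigma/2\}$, so both functions $U_i(y)=\dist(y,h_i(y))$ are bounded on this set by some constant $A$.

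For every $R\geq 1$, Lemma \ref{lm:hopf} applied to $\phi/\sigma$ provides a ball $B(x,R)$ contained in $\{\phi>\sigma/2\}$. One of $U_1(x),U_2(x)$ exceeds $\sigma/4$, so Claim \ref{claim:id} gives $\tanh(\sigma/4)\leq nbA/\log\cosh R$. This is false for large $R$. Hence $h_1=h_2$. Uniqueness also shows that the whole sequence of harmonic extensions converges to $h_K$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $N$ be the simply connected space form of dimension $n-1\geq2$ and curvature $-b^2$. Consider $M=\R\times N$ with the metric
\[
dt^2+\varphi(t)^2g_N,
\]
where $\varphi=\cosh t$ in part (1), while $\varphi=e^t$ and $b=1$ in part (2). By the warped product formulas \cite{BO}, $M$ is complete, and its sectional curvatures at a point lie between $-\varphi''/\varphi=-1$ and $-(b^2+\varphi'^2)/\varphi^2$. So $M$ is a Hadamard manifold with the required curvature bounds in both cases.

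Fix $o\in N$, and call the geodesic $\R\times\{o\}$ the axis. Define functions on $M$ by
\[
\rho(t,z)=\dist_N(o,z),\qquad\psi=\varphi(t)^{-2},\qquad\xi=\rho+\frac b{10}\psi+\frac3b.
\]

\begin{claim}\label{claim:xi}
The function $1/\xi$ is superharmonic.
\end{claim}
\begin{proof}
Let $\tau=\varphi'/\varphi$, so that $|\tau|\leq1$, $\tau'=1-\tau^2$ and $\psi'=-2\tau\psi$. Away from the axis, $\nabla\rho$ and $\nabla\psi$ are orthogonal, $|\nabla\rho|^2=\psi$, and
\begin{align*}
\Delta\rho&=(n-2)b\psi\coth(b\rho)\geq(n-2)b\psi,\\
\Delta\psi&=\psi''+(n-1)\tau\psi'=\left((8-2n)\tau^2-2\right)\psi\geq-2(n-2)\psi.
\end{align*}
Since $n\geq3$, we get $\Delta\xi\geq\frac45b\psi$. Therefore
\[
\xi\Delta\xi\geq\tfrac{12}5\psi+\tfrac2{25}b^2\psi^2\geq2|\nabla\xi|^2,
\]
which says that $\Delta(1/\xi)\leq0$. The axis has codimension at least two, so it is removable for bounded superharmonic functions.
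\end{proof}

For each complete geodesic $\gamma\subset N$ through $o$, the surface $\R\times\gamma$ is a totally geodesic hyperbolic plane containing the axis. We compute nearest points in these planes.

\begin{proof}[Proof of part (1)]
Let $T=\frac12\log b$, $m=(0,o)$, $x=(T,o)$ and $K=[m,x]$. The point of the axis nearest to $(t,z)$ is $(t',o)$, where $\tanh t'=\tanh t/\cosh\rho$. Thus $|t'|\leq|\sinh t'|\leq1/\sinh\rho\leq1/\rho$. Since $3T\leq b$,
\[
\dist(m,r_K)\leq\min\left\{T,\frac1\rho\right\}\leq\frac2{\rho+3/b}.
\]
Any sequence leaving every compact set has a subsequence along which $\rho\to\infty$ or $\psi\to0$. Hence the upper limit of $\dist(m,r_K)-2/\xi$ at infinity is at most $0$.

Let $h:M\to M$ be harmonic, and let $\varepsilon$ be the upper limit of $\dist(h,r_K)$ at infinity. By Claim \ref{claim:xi} and the maximum principle, $\dist(m,h)\leq2/\xi+\varepsilon$ on $M$. We have $\xi(x)\geq\frac b{10}e^{-2T}=\frac1{10}$ and $r_K(x)=x$, so
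\[
\dist(h(x),r_K(x))\geq T-20-\varepsilon.
\]
For $h=h_K$ we have $\varepsilon=0$, as $K$ is compact. In general $\varepsilon\leq\sup\dist(h,r_K)$. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $K=(-\infty,0]\times\{o\}$. Arc length along $\gamma$ and $e^{-t}$ are upper half-plane coordinates on $\R\times\gamma$, so
\[
-t\circ r_K=g,\qquad\text{where }g=\tfrac12\log\max\{1,\psi+\rho^2\}.
\]
Suppose that $h$ is harmonic and $\dist(h,r_K)\leq D$. The function $t$ is $1$-Lipschitz, and it is convex since its Hessian is $e^{2t}g_N$. Thus $u=D-t\circ h$ is superharmonic, and $g\leq u\leq g+2D$.

For $T>1$, the function $u_T=T\left(1-(e^T+3)/\xi\right)$ is subharmonic by Claim \ref{claim:xi}. Where $g\geq T$, we have $u_T\leq T\leq u$. Along a sequence in $\{g<T\}$ that leaves every compact set, $\psi\to0$ and $\rho\leq e^T$, so $\limsup u_T\leq0$, while $u\geq0$. The maximum principle now gives $u_T\leq u$ on $M$. At the point of the axis where $\psi=10T(e^T+3)$, this implies
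\[
T-1\leq2D+\tfrac12\log\left(10T(e^T+3)\right),
\]
which is false for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Proposition \ref{prop:estimate} and (H3) give $D(M)\leq L(M)+14$, and clearly $D_0(M)\leq D(M)$.

Now let $D>D_0(M)$, and let $\rho=\dist(m,x)\geq4D+3$. Put $K=[m,x]$, and choose a harmonic map $h$ with $\dist(h,r_K)\leq D$. The function
\[
w=\frac{\rho+D-\dist(m,h)}{\rho-1}
\]
is superharmonic and non-negative. Outside $\Cone_{\pi/4}(m,x)$ we have $\dist(m,r_K)\leq1$, by the first assertion of Lemma \ref{lm:comp}(2). So $w\geq1$ there. Finally, $w(x)\leq2D/(\rho-1)\leq\frac12$. Thus $4D+3$ is an escape length, and $L(M)\leq4D_0(M)+3$.

Suppose that $M$ embeds quasi-isometrically in a pinched Hadamard manifold. For large $s$, the embedding maps $s$-separated sets injectively to $1$-separated sets. It also maps balls of radius $R\geq1$ into balls of radius $CR$, for a fixed $C$. By Lemma \ref{lm:growth}, $M$ has $(s,\beta)$-bounded growth for some $\beta$, so $L(M)<\infty$ by Corollary \ref{cor:cone}. The assertion about surfaces follows from Lemma \ref{lm:surface}.\qed

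\subsection{Proof of Theorem \ref{thm:inverse}}
Here $C$ denotes a positive constant that depends only on $M$, $Y$, $\iota$ and the map $f$ fixed below, and may change from line to line. Let $\ell$ be the constant given by Lemma \ref{lm:growth} and Proposition \ref{prop:barrier}.

We first recall some coarse geometry, see \cite[III.H.1]{BrH} and \cite[Chapter 10]{CDP}. The space $Y$ is Gromov hyperbolic, so it satisfies \eqref{eq:gp} and \eqref{eq:four} with some constant $\delta$ in place of $\log4$ and $\log2$. By the Morse lemma, $Z=\iota(Y)$ is quasiconvex, and
\begin{equation}\label{eq:morse}
(z|z')_p\leq C\,(\iota z|\iota z')_{\iota p}+C\qquad\text{for }p,z,z'\in Y.
\end{equation}
Choose $f:M\to Y$ such that $\pi=\iota\circ f$ satisfies $\dist(x,\pi x)\leq d_Z(x)+C$. Such a coarse projection to a quasiconvex set has the following properties, for some constant $C_0$. For $x\in M$ and $z\in Z$,
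\begin{equation}\label{eq:P1}
\dist(x,z)\geq\dist(x,\pi x)+\dist(\pi x,z)-C_0,
\end{equation}
and whenever $\dist(\pi x,\pi y)>C_0$,
\begin{equation}\label{eq:P2}
\dist(x,y)\geq\dist(x,\pi x)+\dist(\pi x,\pi y)+\dist(\pi y,y)-C_0.
\end{equation}
In particular $\dist(f(x),f(y))\leq C\dist(x,y)+C$. Also, $f\circ\iota$ is at a bounded distance from the identity.

Up to changing the constants, all of this persists when $f$ is moved a bounded distance. So we may take $f$ continuous. Indeed, triangulate $M$ by simplices of diameter at most $1$, keep the values at the vertices, and extend by geodesic coning, using that balls in $Y$ are convex.

For $x,y\in M$ and $z\in Z$, inequality \eqref{eq:P1} gives
\[
\dist(x,y)+\dist(x,\pi x)\geq\dist(y,\pi x)\geq\dist(y,\pi y)+\dist(\pi y,\pi x)-C_0.
\]
Adding \eqref{eq:P1} and using $\dist(y,z)\leq\dist(y,\pi y)+\dist(\pi y,z)$, we find that $(\pi y|z)_{\pi x}\leq(y|z)_x+C_0$. By \eqref{eq:morse},
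\begin{equation}\label{eq:products}
(f(y)|q)_{f(x)}\leq C\,(y|\iota q)_x+C\qquad\text{for }q\in Y.
\end{equation}

Next, for $x,z\in M$ and $T>0$, consider the closed set
\[
S(x,z,T)=\{y\in M:(y|z)_x\geq T\}.
\]
Moving $y$ towards $z$ does not decrease $(y|z)_x$, so this set is empty or star-shaped about $z$. It is disjoint from $B(x,T)$. By Proposition \ref{prop:barrier}, it has a barrier $w$ with $w(x)\leq e^{(\ell-T)/2}$. Let $\omega_{x,R}$ be the harmonic measure on $\partial B(x,R)$ seen from $x$. It gives this set mass at most $w(x)$. Integrating over $T$ and using \eqref{eq:products}, we obtain
\begin{equation}\label{eq:average}
\int(f(y)|q)_{f(x)}\,d\omega_{x,R}(y)\leq C\qquad\text{for all }x\in M,\ q\in Y,\ R>0.
\end{equation}

Now let $\Omega\subset M$ be a ball, let $h$ be the harmonic extension of $f|_{\partial\Omega}$, and put $D=\max_{\overline\Omega}\dist(h,f)$. We will bound $D$ independently of $\Omega$.

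\begin{claim}\label{claim:far}
There is $\rho_0$, independent of $\Omega$, such that
\[\dist(h(x),f(x))\leq C+D/2\]
for all $x\in\Omega$ with $d_Z(x)\geq\rho_0$.
\end{claim}
\begin{proof}
Take $\rho_0=\ell+3+C_0$ and $S=S(x,\pi x,\ell+2)$. If $\dist(\pi x,\pi y)>C_0$, then \eqref{eq:P2} gives $(y|\pi x)_x\geq\dist(x,\pi x)-C_0$, so $y\in S$. Hence $\dist(f(x),f(\cdot))\leq C$ on $M\setminus S$, and by continuity on its closure. Let $w$ be a barrier for $S$ with $w(x)\leq e^{-1}$. The inequality $\dist(f(x),h(\cdot))\leq C+Dw$ holds on the boundary of $\Omega\setminus S$, and therefore at $x$.
\end{proof}

Suppose that $D\to\infty$ along a sequence of balls, whose index we suppress. Choose $x\in\Omega$ at which $D$ is attained, and set $p=f(x)$ and $q=h(x)$. Fix $R\geq1$.

\begin{claim}\label{claim:spread}
Far enough along the sequence, $\overline B(x,R+2)\subset\Omega$ and $\|\nabla h\|\leq CD$ on $B(x,R+1)$. Moreover, $\dist(p,h)/D\to1$ uniformly on $\overline B(x,R)$.
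\end{claim}
\begin{proof}
Let $B=B(x,2R+8)$. We have $\dist(p,f)\leq A$ on $B$, where $A$ depends on $R$ but not on $\Omega$. Set
\[
u=D^{-1}\max\{\dist(p,h)-A,0\}
\]
on $B\cap\Omega$, and $u=0$ on $B\setminus\Omega$. Since $h=f$ on $\partial\Omega$, this function is continuous and subharmonic on $B$. Also $u\leq1$ and $u(x)\to1$.

If $\partial\Omega$ met $\overline B(x,R+2)$, then $u$ would vanish on a unit ball externally tangent to $\Omega$, with center within distance $R+3$ of $x$. Lemma \ref{lm:hopf} excludes this for large $D$. Now (H3) gives $\|\nabla h\|\leq C(D+A)$ on $B(x,R+1)$, and eventually $A\leq D$. So the functions $u$ are uniformly Lipschitz there, and the last assertion follows from Lemma \ref{lm:hopf}.
\end{proof}

By Claim \ref{claim:spread}, $\dist(h,f)/D\to1$ uniformly on $\overline B(x,R)$. Claim \ref{claim:far} then forces $d_Z<\rho_0$ on this ball for large $D$. Thus $\pi$ moves its points by at most $C$. Since $\iota$ is a quasi-isometric embedding,
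\begin{equation}\label{eq:progress}
\dist(p,f(y))\geq R/C-C\qquad\text{for }y\in\partial B(x,R).
\end{equation}

For such $y$, the curve $h([x,y])$ joins $q$ to $h(y)$, has length at most $CRD$, and eventually avoids $B(p,D/2)$. In a Gromov hyperbolic geodesic space, a geodesic stays within distance $C\log(2+\lambda)$ of any curve of length $\lambda$ with the same endpoints \cite[III.H.1.6]{BrH}. Hence $(h(y)|q)_p\to\infty$, uniformly in $y$. On the other hand, $(f(y)|q)_p\leq\dist(p,f(y))$ stays bounded. The four-point inequality in $Y$ therefore gives $(f(y)|h(y))_p\leq(f(y)|q)_p+\delta$ for large $D$, so that
\[
D\geq\dist(f(y),h(y))\geq\dist(p,h(y))+\dist(p,f(y))-2(f(y)|q)_p-2\delta.
\]
We integrate against $\omega_{x,R}$. By subharmonicity, the integral of $\dist(p,h)$ is at least $D$. With \eqref{eq:average} and \eqref{eq:progress}, we get $R\leq C$ for a constant that does not depend on $R$. Since $R$ was arbitrary, this is a contradiction.

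Thus $D$ is bounded independently of $\Omega$. By (H3), there is a harmonic map $h:M\to Y$ at a bounded distance from $f$. Then $h\circ\iota$ is at a bounded distance from the identity.

To see that $h$ is onto, replace $\iota$ by a continuous map $\iota'$ at a bounded distance from it, as we did for $f$. The map $h\circ\iota'$ is still at a bounded distance from the identity of $Y$, so the geodesic homotopy between them is proper. Hence $h\circ\iota'$ has degree one, and $h$ is surjective.\qed

\end{document}
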